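\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Makeenko--Migdal equation for loops with arbitrary self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Makeenko--Migdal equation for two-dimensional Yang--Mills theory is known for loops traced on a finite graph. We prove the equation, in a form involving a mollified delta function, for every $C^{1,1/2}$ loop in the plane or in a closed oriented surface, with no assumption on the self-intersections. This regularity is optimal: in the plane, for $U(N)$ with $N\geq2$, the equation fails under every weaker modulus of continuity for the velocity. We also prove an exact formula for the area derivatives of every rectifiable planar loop, in which the loop is split along all of its chords.
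\end{abstract}

\section{Introduction}

Yang--Mills theory on the plane was put on a rigorous footing by Gross, King, and Sengupta \cite{GKS} and by Driver \cite{Dr1}. In the form constructed by L\'evy \cite{Levy1,Levy2}, it assigns a random holonomy $\hol(L)$ to every rectifiable loop $L$. We take the structure group to be $U(N)$, with inner product $N\,\mathrm{trace}(X^*Y)$ on its Lie algebra, and we put $\tr=N^{-1}\mathrm{trace}$. The Wilson loop functional is
\[
W(L)=\E\{\tr\hol(L)\}.
\]

Suppose $L$ is traced on a finite graph and has a simple crossing, at which it splits into loops $L_1$ and $L_2$. Let $t_1,\dots,t_4$ be the areas of the surrounding faces in cyclic order, beginning with the face between the two outgoing strands. The \emph{Makeenko--Migdal equation} states that
\begin{equation}\label{MM}
\Big(\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}+\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4}\Big)W(L)=\E\{\tr\hol(L_1)\,\tr\hol(L_2)\},
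\end{equation}
where the derivative for the unbounded face is zero. This planar form of the equation of \cite{MM} is due to Kazakov and Kostov \cite{KK}. It was proved by L\'evy \cite{Levy2}, who also treats vertices of higher valence, and by Dahlqvist \cite{Dahl1}. Driver, Hall, and Kemp \cite{DHK} gave three local proofs and, with Gabriel \cite{DGHK}, extended the result to compact surfaces. Further proofs appear in \cite{Dr2,PPSY,SSZ,Levy3}, and the equation is a main tool in the study of the large-$N$ limit \cite{Levy2,Hall,DN,DL,Dahl2}.

All of these versions of the equation concern a vertex of a finite graph. Even a smooth loop, however, can run along itself, touch itself on a Cantor set, and have unbounded winding number. The equation in \cite{MM} does not single out a crossing: it contains an integral of $\delta(L(t)-L(s))$ along the loop. Our goal is to determine how regular a loop must be for the equation to hold in that form.

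A \emph{loop} will be a Lipschitz map $L$ from $\T=\R/\mathbb Z$ to $\R^2$, and $\ell$ will denote its length. Let $L_{st}$ be the loop that follows $L$ forward from time $s$ to time $t$ and returns along the straight chord. Put
\[
w(s,t)=\E\{\tr\hol(L_{st})\,\tr\hol(L_{ts})\},\qquad w(s,s)=W(L).
\]
Writing $x\times y=x_1y_2-x_2y_1$, we also put
\[
z=L(t)-L(s),\qquad p_\lambda=L(s)+\lambda z,\qquad k(s,t)=\frac{(z\times\dot L(s))\,(z\times\dot L(t))}{|z|^2},
\]
with $k=0$ where $z=0$. For a bounded smooth real function $\varphi$, let $\partial_\varphi W(L)$ be the derivative of $W(L)$ at $\tau=0$ when area is measured by $(1+\tau\varphi)\,dx$. Our first result computes this derivative with no hypothesis on the loop.

\begin{theorem}[Chord formula]\label{chord.thm}
For every loop $L$, the derivative $\partial_\varphi W(L)$ exists, and
\begin{equation}\label{chord}
\partial_\varphi W(L)=\frac1{4\pi}\iint_{\T^2}k\,\bar\varphi\,w\;ds\,dt,\qquad \bar\varphi(s,t)=\int_0^1\varphi(p_\lambda)\,d\lambda .
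\end{equation}
\end{theorem}

It follows that \eqref{MM} holds at every simple crossing of every rectifiable loop, even if other self-intersections accumulate there (Corollary \ref{crossing.cor}).

We now describe the full equation. Choose a $1$-form $\alpha$ with $d\alpha=\varphi\,dx_1\wedge dx_2$, and call $\varphi$ \emph{admissible} for $L$ if $\oint_L\alpha=0$. This condition says that $\varphi$ is orthogonal to the winding number of $L$, as is the variation in \eqref{MM}. Let
\[
A(s,t)=\oint_{L_{st}}\alpha .
\]
For a generic polygon, the equations \eqref{MM} at all the crossings are together equivalent to the statement that, for admissible $\varphi$,
\begin{equation}\label{MMsum}
\partial_\varphi W(L)=\frac12\sum_{s\neq t,\ L(s)=L(t)}\sgn\big(\dot L(s)\times\dot L(t)\big)\,A(s,t)\,w(s,t).
\end{equation}
(See Section \ref{generic.sec}.) Fix a smooth radial function $\delta\geq0$ with integral $1$, supported in the unit disk, and let $\delta_\eps(z)=\eps^{-2}\delta(z/\eps)$. For a general loop, we replace the sum in \eqref{MMsum} by
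\[
I_\eps(L,\varphi)=\frac12\iint_{\T^2}\delta_\eps\big(L(t)-L(s)\big)\,\big(\dot L(s)\times\dot L(t)\big)\,A(s,t)\,w(s,t)\,ds\,dt .
\]
Smearing the delta function and closing the gap by a short path is customary in the physics literature; see \cite{Mig}. Finally, define the \emph{energy} of $L$ by
\[
\En(L)=\iiint_{\T^3}\frac{|\dot L(s)|\,|\dot L(t)|\,|\dot L(u)|}{\diam\{L(s),L(t),L(u)\}}\,ds\,dt\,du ,
\]
and let $\En_\eps(L)$ be the same integral restricted to $|L(t)-L(s)|\leq\eps$.

\begin{theorem}[Makeenko--Migdal equation]\label{main.thm}
Suppose $\En(L)<\infty$ and $\varphi$ is admissible for $L$. Then
\begin{equation}\label{MMdelta}
\partial_\varphi W(L)=\lim_{\eps\to0}I_\eps(L,\varphi).
\end{equation}
More precisely, there is an absolute constant $C$, independent in particular of $N$, such that
\begin{equation}\label{rate}
|I_\eps(L,\varphi)-\partial_\varphi W(L)|\leq C(1+\ell^2)\,\|\varphi\|_\infty\,\En_\eps(L).
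\end{equation}
The energy is finite for every loop of class $C^{1,1/2}$.
\end{theorem}

Here $\dot L$ is allowed to vanish. The energy is also finite for every piecewise $C^1$ immersed loop, and more generally whenever the length of $L$ in disks of radius $r$ is $O(r^\gamma)$ for some $\gamma>1/2$.

Since $\partial_\varphi W$ and $I_\eps$ are defined for all rectifiable loops, one might expect \eqref{MMdelta} to hold for all of them. It does not, and $C^{1,1/2}$ is the exact threshold.

\begin{theorem}[Sharpness]\label{sharp.thm}
Fix $N\geq2$ and the function $\delta$. Let $\omega$ be a concave modulus of continuity with $\limsup_{h\to0}\omega(h)/\sqrt h=\infty$. Then there are a $C^1$ loop $L$ with $|\dot L(s)-\dot L(t)|=O(\omega(|s-t|))$ and an admissible $\varphi\in C_c^\infty(\R^2)$ such that
\[
\limsup_{\eps\to0}|I_\eps(L,\varphi)|=\infty .
\]
\end{theorem}

The proof of Theorem \ref{chord.thm} starts from a version of L\'evy's formula \cite[Section 6]{Levy2} for the derivative with respect to the area of one face. We average that formula over lines, as in the integral geometry of Pleijel and of Banchoff and Pohl \cite{BP}. Theorem \ref{main.thm} takes \eqref{MM} for polygons as an input. We use Stokes' theorem on the space of chords, another device from integral geometry (see \cite{Cabo}), to express the error in terms of the derivative of $w$. That derivative contains a splitting of the loop into \emph{three} pieces. This term explains why the energy is a triple integral, and it produces the counterexample. Section \ref{surface.sec} extends \eqref{MMdelta} to closed oriented surfaces.

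\section{Area derivatives for rectifiable loops}

\subsection{The set-up}

All quantities above are unchanged by reparametrizing a loop or inserting pauses. For Lipschitz paths, $c_n\to c$ will mean that $c_n\to c$ uniformly and $\dot c_n\to\dot c$ in $L^1$. A \emph{polygon} is a piecewise linear loop. It is \emph{generic} if no three corners are collinear and no three sides have a common point.

We use L\'evy's construction \cite{Levy1,Levy2} of a random parallel transport $\mathrm{par}(c)\in U(N)$ along all Lipschitz paths. It has the following properties.
\begin{enumerate}
\item[(Y1)] $\mathrm{par}(cc')=\mathrm{par}(c')\,\mathrm{par}(c)$ and $\mathrm{par}(c^{-1})=\mathrm{par}(c)^{-1}$.
\item[(Y2)] (Driver's formula.) The edge variables of a connected polygonal graph have density $\prod_F\rho_{|F|}(h_F)$ with respect to Haar measure. The product is over the bounded faces, $h_F$ is the holonomy around $F$, and $\rho_t$ is the heat kernel, a class function with $\partial_t\rho_t=\frac12\Delta\rho_t$.
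\item[(Y3)] If $c_n\to c$ with fixed endpoints, then $\mathrm{par}(c_n)\to\mathrm{par}(c)$ in probability.
\end{enumerate}
For traces of holonomies, the base point may move in (Y3), since we can join it to its limit by a segment. If $\sigma$ is smooth and bounded between positive constants, the theory with area measure $\sigma\,dx$ is obtained by applying the map
\begin{equation}\label{diffeo}
(x_1,x_2)\mapsto\Big(x_1,\int_0^{x_2}\sigma(x_1,y)\,dy\Big)
\end{equation}
to all paths, and it has the same three properties. We also use \eqref{MM} for polygons with a simple crossing \cite{DHK}, and the standard identities
\begin{equation}\label{magic}
\sum_X\tr(XaXb)=-\tr a\,\tr b,\qquad \sum_X\tr(Xa)\tr(Xb)=-N^{-2}\tr(ab),
\end{equation}
in which $X$ runs over an orthonormal basis of $\mathfrak u(N)$.

Computing $A$ with the primitive $\alpha$ that vanishes along rays from $L(s)$ gives, for $s\leq t\leq s+1$,
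\begin{equation}\label{Aformula}
A(s,t)=\int_s^t\!\!\int_0^1\lambda\,\varphi\big(L(s)+\lambda z(s,u)\big)\;z(s,u)\times\dot L(u)\,d\lambda\,du .
\end{equation}
In particular $|A|\leq\ell^2\|\varphi\|_\infty$. If $\varphi$ is admissible, then $A$ is an antisymmetric Lipschitz function on $\T^2$.

\begin{lemma}\label{cont.lem}
If $L_n\to L$ and $\varphi_n\to\varphi$ uniformly, then $I_\eps(L_n,\varphi_n)\to I_\eps(L,\varphi)$ for each $\eps$. The right-hand side of \eqref{chord} is continuous in the same sense.
\end{lemma}

\begin{proof}
The functions $w$, $A$, and $\bar\varphi$ converge pointwise and boundedly, by (Y3) and \eqref{Aformula}. This gives the first claim. For each $s$, we have $\dot L(t)=0$ for almost every $t$ with $L(t)=L(s)$. Thus $\{z=0\}$ is a null set for $|\dot L(s)||\dot L(t)|\,ds\,dt$. Off this set $z/|z|$ converges, so $k$ converges in $L^1(\T^2)$.
\end{proof}

\subsection{The derivative with respect to one face}

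Let $f$ be a smooth function of the edge variables of a connected polygonal graph $\G$. For $p\notin\G$, let $D_f(p)$ be the derivative of $\E f$ with respect to the area of the face containing $p$.

Let $\Lambda$ be a simple oriented polygonal path that passes through $p$ and then runs off to infinity. Assume it meets $\G$ transversally and avoids the vertices, and order its points by the orientation. At $q\in\Lambda\cap\G$, orient the edge of $\G$ from the right of $\Lambda$ to the left and subdivide it, so that its variable becomes $a_q''a_q'$. Let $P_q$ be the parallel transport along $\Lambda$ from $p$ to $q$. We write $T_q^X$ for the derivative at $b=0$ under the substitution
\[
a_q''\mapsto a_q''P_qe^{bX}P_q^{-1},
\]
and we set $T_q\cdot T_{q'}=\sum_XT_q^XT_{q'}^X$. Moving $p$ along $\Lambda$ only conjugates the basis $\{X\}$, so $T_q\cdot T_{q'}$ does not depend on $p$.

\begin{lemma}\label{ray.lem}
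We have
\begin{equation}\label{oneSided}
D_f(p)=\frac12\sum_{q,q'>p}\E\{T_q\cdot T_{q'}f\}.
\end{equation}
If $\Lambda$ is a full straight line, we also have
\begin{equation}\label{twoSided}
D_f(p)=-\frac12\sum_{q'<p<q}\E\{T_q\cdot T_{q'}f\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\Lambda$ meets $\G$. Add to $\G$ a compact piece of $\Lambda$ containing $p$ and $\Lambda\cap\G$ in its interior. For $g,g'\in U(N)$, replace $a_q''$ by $a_q''P_qgP_q^{-1}$ when $q>p$, and by $a_q''P_qg'P_q^{-1}$ when $q<p$. Take $g'=I$ unless $\Lambda$ is a line. This substitution preserves Haar measure, and it turns $f$ into a function $f^{g,g'}$.

Traverse the boundary of a bounded face of the new graph, keeping the face on the left. The boundary uses a modified edge only when it joins $\Lambda$ or leaves $\Lambda$, and in between it runs forward along $\Lambda$. The factors acquired at the two ends of such a stretch cancel, unless the stretch contains $p$. So only the face $F$ to the left of $p$ is affected, and its holonomy $h$, based at $p$, becomes $g'^{-1}hg$. Changing variables in (Y2), we obtain
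\[
\E\{f^{g,g'}\}=\int f\,\rho_{|F|}(hg^{-1}g')\prod_{F'\neq F}\rho_{|F'|}(h_{F'}).
\]
Take $g=e^{bX}$ and $g'=e^{b'X}$, apply $\partial_b^2$ or $\partial_b\partial_{b'}$ at zero, and sum over $X$. The factor $\rho_{|F|}$ becomes $\Delta\rho_{|F|}$ or $-\Delta\rho_{|F|}$, so the heat equation gives the two formulas. If $F$ is unbounded, then $\E\{f^{g,g'}\}$ is constant and $D_f(p)=0$.
\end{proof}

\subsection{Proof of the chord formula}

Let $\theta=\arg z$, so that $d\theta=|z|^{-2}z\times dz$. As $1$-forms in $(s,t)$, we have $z\times dp_\lambda=(z\times\dot L(s))\,ds+\lambda|z|^2d\theta$. Hence
\begin{equation}\label{jac}
(z\times dp_\lambda)\wedge d\theta=k\,ds\wedge dt .
\end{equation}
It follows that the map $(s,t,\lambda)\mapsto(p_\lambda,\theta)$ has Jacobian $|k|$.

If $L$ crosses an oriented line at time $u$, let $\nu_u=1$ if it crosses from right to left and $\nu_u=-1$ otherwise. For the line of the chord, $\sgn k=\nu_s\nu_t$. The area formula therefore gives, for bounded Borel $g$,
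\begin{equation}\label{crofton}
\iint_{\T^2}\int_0^1 k\,g(s,t,p_\lambda)\,d\lambda\,ds\,dt=\int_{\R^2}\int_0^{2\pi}\sum_{L(s)<p<L(t)}\nu_s\nu_t\,g(s,t,p)\,d\theta\,dp .
\end{equation}
The sum is over the times at which $L$ meets the line through $p$ with direction $\theta$.

\begin{proof}[Proof of Theorem \ref{chord.thm}]
We allow any area density $\sigma$. Suppose first that $L$ is a polygon, and let $f=\tr\hol(L)$. The operator $T_q^X$ inserts $\nu_uP_qXP_q^{-1}$ at each time $u$ with $L(u)=q$ in turn, and sums the results. By \eqref{twoSided} and \eqref{magic}, for almost every $(p,\theta)$,
\[
D_f(p)=\frac12\sum_{L(s)<p<L(t)}\nu_s\nu_t\,w(s,t).
\]
Average over $\theta$ and integrate against $\varphi(p)\,dp$. By \eqref{crofton}, the result is \eqref{chord}. Indicating the density by a subscript, we conclude that for small $\tau$,
\begin{equation}\label{integrated}
W_{\sigma+\tau\varphi}(L)-W_\sigma(L)=\frac1{4\pi}\int_0^\tau\!\!\iint_{\T^2}k\,\bar\varphi\,w_{\sigma+\tau'\varphi}\,ds\,dt\,d\tau' .
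\end{equation}
Every loop is a limit of inscribed polygons, so \eqref{integrated} holds for all loops by Lemma \ref{cont.lem} and dominated convergence. By \eqref{diffeo} and (Y3), the inner integral is continuous in $\tau'$, and we may differentiate.
\end{proof}

\subsection{Two consequences}

The \emph{faces} of a loop are the components of the complement of its image. If $\varphi$ is compactly supported in a face $F$, then $\partial_\varphi W(L)$ depends only on $\int\varphi$, because this is true for all nearby polygons. Taking $\int\varphi=1$ defines the derivative with respect to the area of $F$.

Suppose $L$ visits $v$ at exactly two times $s$ and $t$. Let $U$ be a closed disk centered at $v$. Let $e_1,\dots,e_4$ be the branches of $L$ that run forward from $s$, forward from $t$, backward from $s$, and backward from $t$, each stopped on reaching $\partial U$. We call $v$ a \emph{simple crossing} if, for some $U$, there are arcs $\gamma_1,\dots,\gamma_4$ in $U$ from $v$ to $\partial U$ such that:
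\begin{itemize}
\item each $\gamma_i$ meets $L$ only at $v$;
\item the eight paths are disjoint apart from $v$, and they reach $\partial U$ in the cyclic order $e_1,\gamma_1,\dots,e_4,\gamma_4$.
\end{itemize}
A branch may intersect itself arbitrarily. Let $t_i$ be the area of the face containing $\gamma_i\setminus\{v\}$.

\begin{corollary}\label{crossing.cor}
Equation \eqref{MM} holds at every simple crossing of every loop.
\end{corollary}

\begin{proof}
Let $\varphi_i$ have integral $1$ and support in a small disk about the outer endpoint of $\gamma_i$. For small $r$, take each of the eight paths and replace the part before its last visit to $\{|x-v|\leq r\}$ by a radial segment. The remaining parts are disjoint paths across an annulus, so the segments have the same cyclic order as before. Now replace the rest of the loop by a fine inscribed polygonal path, which misses the modified arcs $\gamma_i$ and the supports of the $\varphi_i$.

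Letting $r\to0$, we obtain polygons $L_n\to L$ with a simple crossing at $v$. For these, \eqref{MM} reads $\partial_\varphi W(L_n)=w_n(s,t)$ with $\varphi=\varphi_1-\varphi_2+\varphi_3-\varphi_4$. Both sides converge, by Theorem \ref{chord.thm}, Lemma \ref{cont.lem}, and (Y3).
\end{proof}

\begin{remark}[The master field]
L\'evy \cite{Levy2} proves that, as $N\to\infty$, $\tr\hol(L)$ converges in probability to a constant $\Phi(L)$ that depends continuously on $L$. We may therefore let $N\to\infty$ in \eqref{integrated} and \eqref{rate}. Thus Theorems \ref{chord.thm} and \ref{main.thm} hold for $\Phi$, with $w=\Phi(L_{st})\Phi(L_{ts})$. In particular, $\Phi_T(L)=\Phi(\sqrt T L)$ satisfies
\[
\Phi_T(L)=1+\frac1{4\pi}\int_0^T\!\!\iint_{\T^2}k(s,t)\,\Phi_\tau(L_{st})\,\Phi_\tau(L_{ts})\,ds\,dt\,d\tau .
\]
This one equation determines the master field. Indeed, $L_{st}$ is never longer than $L$. By iteration, two solutions bounded by $1$ differ by at most $2(\ell^2T/2\pi)^j/j!$ for every $j$.
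\end{remark}

\section{The equation for loops of finite energy}

In this section, $C$ denotes an absolute constant.

\subsection{The energy}

Let $\mu_L$ be the image of $|\dot L(s)|\,ds$ under $L$. For finite positive measures on the plane, put
\[
\En(\mu_1,\mu_2,\mu_3)=\iiint\frac{d\mu_1(x)\,d\mu_2(y)\,d\mu_3(q)}{\diam\{x,y,q\}},\qquad
\|\mu\|^3=\int_0^\infty\!\!\int_{\R^2}\mu(B(x,r))^3\,dx\,\frac{dr}{r^4}.
\]
The second quantity is an energy of the type used by Hedberg and Wolff \cite{HW}. By Minkowski's inequality, $\|\cdot\|$ is countably subadditive.

\begin{lemma}\label{energy.lem}
\begin{enumerate}
\item[(a)] $\En(\mu_1,\mu_2,\mu_3)\leq C\|\mu_1\|\|\mu_2\|\|\mu_3\|$ and $\|\mu\|^3\leq C\En(\mu,\mu,\mu)$.
\item[(b)] If $\mu$ has mass $b$ and $\mu(B(x,r))\leq6r$ for all $x$ and $r$, then $\|\mu\|\leq Cb^{2/3}$. If $\sup_x\mu(B(x,r))=O(r^\gamma)$ with $\gamma>1/2$, then $\|\mu\|<\infty$.
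\item[(c)] If $|\dot L(s)-\dot L(t)|\leq M|s-t|^{1/2}$, then $\En(L)\leq CM^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider three disks of radius $r$ whose centers form a set of diameter $d$. Their intersection has area $0$ if $r<d/2$, at most $\pi r^2$ in all cases, and at least $\pi r^2/4$ if $r\geq2d$. The integral of this area against $r^{-4}dr$ is thus comparable to $1/d$. So $\En(\mu_1,\mu_2,\mu_3)$ is comparable to $\iint\prod_i\mu_i(B(x,r))\,dx\,r^{-4}dr$, and H\"older's inequality gives (a).

For (b), use
\[
\int\mu(B(x,r))^3\,dx\leq\pi r^2b\,\sup_x\mu(B(x,r))^2,
\]
together with $\mu(B(x,r))\leq b$.

For (c), note that $|\dot L|\leq M$, since $\dot L$ has mean zero. If $\dot L(s)\neq0$, let $J_s$ be the interval centered at $s$ with radius $r_s=(|\dot L(s)|/2M)^2$. On $J_s$ we have $|\dot L-\dot L(s)|\leq|\dot L(s)|/2$, so the component of $\dot L$ in the direction of $\dot L(s)$ is at least $|\dot L|/3$. The length measure of $L|_{J_s}$ therefore satisfies the first hypothesis in (b), with $b\leq6Mr_s^{3/2}$. By the Vitali covering lemma, $\{\dot L\neq0\}$ is covered by countably many $J_s$ with $\sum r_s\leq5/2$. Hence
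\[
\|\mu_L\|\leq C\sum\big(Mr_s^{3/2}\big)^{2/3}\leq CM^{2/3}.\qedhere
\]
\end{proof}

\subsection{Moving the chord}

Let $L$ be a polygon, not necessarily generic, parametrized with constant speed. Let $\G$ be its graph, with the corners included among the vertices. We call $(s,t)$ \emph{regular} if $z\neq0$ and the line through $L(s)$ and $L(t)$ contains no vertex of $\G$.

Orient the chord from $L(s)$ to $L(t)$. Let $o$ be the apex of the isosceles right triangle that has the chord as hypotenuse and lies to its right. For $0<\lambda<1$, let $R_\lambda$ be the ray from $p_\lambda$ pointing away from $o$. These disjoint rays fill a region that we call the \emph{fan}, on which $\lambda$ is a smooth function. Define a $1$-form $\eta_{st}$ to be $-d\lambda$ on the fan and $0$ elsewhere. Since $\lambda$ increases toward the right of each ray, a change of variable gives
\begin{equation}\label{fanCount}
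\int_0^1\sum_{L(u)\in R_\lambda}\nu_u\,g(u)\,d\lambda=\int_\T g(u)\,\eta_{st}(\dot L(u))\,du
\end{equation}
for bounded Borel $g$.

In suitable orthonormal coordinates centered at $o$, the fan is $\{|q_1|<q_2,\ q_2\geq|z|/2\}$, and $\lambda=\frac12+q_1/(2q_2)$. There $|d\lambda|\leq1/(\sqrt2\,q_2)$, while $\diam\{L(s),L(t),q\}\leq2q_2$. Hence
\begin{equation}\label{fanBound}
|\eta_{st}(q)|\leq\frac{\sqrt2}{\diam\{L(s),L(t),q\}} .
\end{equation}

If $L(u)\in R_\lambda$, the times $s,t,u$ cut $L$ into three arcs. Close each arc by straight segments to $p_\lambda$. Let $h_1,h_2,h_3$ be the resulting holonomies, based at $p_\lambda$ and listed in the cyclic order in which $L$ traverses the arcs. Set
\[
\Theta(s,t,u)=\E\{\tr h_1\,\tr h_2\,\tr h_3-N^{-2}\tr(h_1h_2h_3)\},
\]
so that $|\Theta|\leq2$. Let $\kappa(s,t,u)$ be $1$ if $s,t,u$ occur in this cyclic order on $\T$, and $-1$ otherwise.

\begin{lemma}\label{dw.lem}
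The function $w$ is Lipschitz on $\T^2$. Almost everywhere, $dw\wedge d\theta=k\,\bar\Gamma\,ds\wedge dt$, where
\begin{equation}\label{Gamma}
\bar\Gamma(s,t)=N^{-2}W(L)-w(s,t)+\int_\T\kappa(s,t,u)\,\Theta(s,t,u)\,\eta_{st}(\dot L(u))\,du .
\end{equation}
\end{lemma}

\begin{proof}
Near a regular pair, the graph formed by $\G$ and the chord has constant combinatorial type. By (Y2), $w$ is then a smooth function of the areas of its faces. When the chord moves to the left, the faces on its right gain the area swept out and those on its left lose it. Thus, with $f=\tr\hol(L_{st})\tr\hol(L_{ts})$,
\begin{equation}\label{dw}
dw=\int_0^1\Gamma(\lambda)\,(z\times dp_\lambda)\,d\lambda,\qquad \Gamma(\lambda)=D_f(p_\lambda^{\mathrm{right}})-D_f(p_\lambda^{\mathrm{left}}),
\end{equation}
where the superscripts indicate points just to either side of the chord.

For all but finitely many $\lambda$, we can compute both terms of $\Gamma(\lambda)$ from \eqref{oneSided}, using $R_\lambda$ prolonged slightly backward. Write $p=p_\lambda$. All terms not involving $T_p$ cancel, leaving
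\begin{equation}\label{difference}
\Gamma(\lambda)=\frac12\E\{T_p\cdot T_pf\}+\sum_{q>p}\E\{T_p\cdot T_qf\}.
\end{equation}
Let $a$ and $b$ be the holonomies of $L_{st}$ and $L_{ts}$ based at $p$. At $p$, the first loop crosses the ray from right to left and the second from left to right. So $T_p^Xf=\tr(Xa)\tr b-\tr a\,\tr(Xb)$, and \eqref{magic} gives
\[
\tfrac12T_p\cdot T_pf=-\tr a\,\tr b+N^{-2}\tr(ab).
\]

Next, consider a time $u$ with $L(u)\in R_\lambda$. If $u$ lies on the arc from $s$ to $t$, then $a=h_2h_1$ and $b=h_3$. The contribution of $u$ to \eqref{difference} is
\[
\nu_u\sum_X\E\{\tr(Xh_2Xh_1)\tr h_3-\tr(h_2Xh_1)\tr(Xh_3)\}=-\nu_u\Theta .
\]
If $u$ lies on the other arc, then $a=h_1$ and $b=h_3h_2$, and the contribution is
\[
\nu_u\sum_X\E\{\tr(Xh_1)\tr(h_3Xh_2)-\tr h_1\,\tr(Xh_3Xh_2)\}=\nu_u\Theta .
\]
Therefore $\Gamma(\lambda)=N^{-2}W(L)-w+\sum_{L(u)\in R_\lambda}\nu_u\kappa\,\Theta$. By \eqref{fanCount}, $\int_0^1\Gamma\,d\lambda=\bar\Gamma$. Equations \eqref{dw} and \eqref{jac} now give the formula for $dw\wedge d\theta$ at regular pairs.

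Since the image of $L$ has diameter at most $\ell/2$, \eqref{fanCount} and \eqref{fanBound} also give
\begin{equation}\label{GammaBound}
\int_0^1|\Gamma(\lambda)|\,d\lambda\leq4\int_\T\frac{|\dot L(u)|\,du}{\diam\{L(s),L(t),L(u)\}}\leq\frac{4\ell}{|z|}.
\end{equation}
Thus $dw$ is bounded on the set of regular pairs.

Divide $\T^2$ into rectangles, one for each pair of sides. If the two sides are collinear, then $k=0$ on the rectangle, and $w$ is constant there by (Y1). Otherwise, the nonregular pairs in the rectangle lie on finitely many algebraic curves. Since $w$ is continuous by (Y3), it is Lipschitz.
\end{proof}

Let $\psi(r)=\int_{|x|<r}\delta(x)\,dx$. Then $0\leq\psi\leq1$, and $\psi(r)=1$ for $r\geq1$.

\begin{proposition}\label{stokes.prop}
For every polygon $L$ and every admissible $\varphi$,
\begin{equation}\label{stokes}
I_\eps(L,\varphi)=\frac1{4\pi}\iint_{\T^2}\psi(|z|/\eps)\;k\,\big(\bar\varphi\,w+A\,\bar\Gamma\big)\,ds\,dt .
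\end{equation}
\end{proposition}

\begin{proof}
The form $\Omega_\eps=\frac1{2\pi}\psi(|z|/\eps)\,d\theta$ is smooth on the $z$-plane, and $d\Omega_\eps=\delta_\eps\,dz_1\wedge dz_2$. On $\T^2$ we have $dz_1\wedge dz_2=-(\dot L(s)\times\dot L(t))\,ds\wedge dt$. Since $z$ and $Aw$ are Lipschitz, Stokes' theorem gives
\[
I_\eps=-\frac12\int_{\T^2}Aw\,d\Omega_\eps=\frac12\int_{\T^2}(w\,dA+A\,dw)\wedge\Omega_\eps .
\]
By \eqref{Aformula} and antisymmetry, $dA=\int_0^1\varphi(p_\lambda)(z\times dp_\lambda)\,d\lambda$. Now apply \eqref{jac} and Lemma \ref{dw.lem}.
\end{proof}

\subsection{The generic case}\label{generic.sec}

Let $L$ be a generic polygon. We first derive \eqref{MMsum}. Let $G(s)$ be the derivative of $W(L)$ with respect to the area of the face to the left of $L(s)$, minus the derivative for the face to the right. Let $H(s)=\int_0^s\alpha(\dot L)$, which is periodic if $\varphi$ is admissible. Green's theorem on each bounded face gives $\partial_\varphi W(L)=\int_\T G\,dH$.

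The function $G$ is constant between crossings. At a crossing $L(s)=L(t)$, equation \eqref{MM} says exactly that
\[
G(s+)-G(s-)=\sgn\big(\dot L(s)\times\dot L(t)\big)\,w(s,t).
\]
Integrate by parts, and antisymmetrize in $s$ and $t$. Since $A(s,t)=H(t)-H(s)$ at a crossing, we obtain \eqref{MMsum}. Conversely, we recover the jump of $G$ at $s$ from \eqref{MMsum} by choosing $\alpha$ so that $H$ is a bump function near $s$.

\begin{proof}[Proof of \eqref{rate} for generic polygons]
As $\eps\to0$, each ordered pair of crossing sides contributes to $I_\eps$ the corresponding term of \eqref{MMsum}. A side paired with itself contributes nothing. For adjacent sides, $\delta_\eps(z)|\dot L(s)\times\dot L(t)|$ has integral at most $1$ and concentrates at the common corner, where $A=0$. Hence $I_\eps\to\partial_\varphi W(L)$.

Polygons have finite energy, so by \eqref{GammaBound} we may also let $\eps\to0$ in \eqref{stokes}. Subtracting the limit from \eqref{stokes} gives
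\[
I_\eps-\partial_\varphi W(L)=\frac1{4\pi}\iint_{|z|\leq\eps}\big(\psi(|z|/\eps)-1\big)\,k\,\big(\bar\varphi\,w+A\,\bar\Gamma\big)\,ds\,dt .
\]
We have $|k|\leq|\dot L(s)||\dot L(t)|$ and $|A|\leq\ell^2\|\varphi\|_\infty$, and the $u$-integral in \eqref{GammaBound} is at least $2$. These bounds and \eqref{GammaBound} give \eqref{rate}.
\end{proof}

\subsection{Reduction to the generic case}\label{reduction.sec}

\begin{lemma}\label{approx.lem}
Let $L$ have finite energy and constant speed $\ell>0$. Then there are generic polygons $L_n\to L$ with $\limsup_n\En_\eps(L_n)\leq C\En_\eps(L)$ for every $\eps$.
\end{lemma}

\begin{proof}
Let $n\geq3$ and $b=\ell/n$. Choose a generic $L_n$ that is linear on each interval $[j/n,(j+1)/n]$ and satisfies $|L_n(j/n)-L(j/n)|\leq b/n$. Then $L_n\to L$, and the sides of $L_n$ have length at most $2b$. Also $|L_n(s)-L(s')|\leq2b$ whenever $s$ and $s'$ lie in the same interval.

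Let $Q\subset\T^3$ be a product of three of these intervals, and let $d$ be the maximum of $\diam\{L(s),L(t),L(u)\}$ on $Q$. Then $Q$ contributes at least $b^3/d$ to $\En(L)$. If $d\geq8b$, it contributes at most $(2b)^3\cdot2/d$ to $\En(L_n)$. If $d<8b$, Lemma \ref{energy.lem} applied to three segments shows that it contributes at most $Cb^2\leq8Cb^3/d$ to $\En(L_n)$.

Summing over those $Q$ that meet $\{|L_n(t)-L_n(s)|\leq\eps\}$, we get $\En_\eps(L_n)\leq C\En_{\eps+4b}(L)$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
We must preserve admissibility while approximating. Suppose first that $\oint_L\chi\neq0$ for some smooth, compactly supported $1$-form $\chi$. Take $L_n$ from Lemma \ref{approx.lem}, and put
\[
\alpha_n=\alpha-\frac{\oint_{L_n}\alpha}{\oint_{L_n}\chi}\,\chi .
\]
The corresponding $\varphi_n$ is admissible for $L_n$ and tends uniformly to $\varphi$. By Theorem \ref{chord.thm} and Lemmas \ref{cont.lem} and \ref{approx.lem}, the estimate \eqref{rate} passes to the limit.

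Suppose instead that $\oint_L\chi=0$ for every $\chi$, and translate so that $L(0)=0$. Fix a polygonal figure eight $c$ based at $0$ with signed area zero, and a compactly supported $\chi=\sum\chi_i\,dx_i$ with $\oint_c\chi=1$. For small $b>0$, let $L^b$ be $L$ followed by the scaled loop $bc$, and let $\chi^b=\sum b\chi_i(x/b)\,dx_i$. Then $\oint_{L^b}\chi^b=b^2$ and $\oint_{L^b}\alpha=O(b^3)$. The first case applies to $L^b$ and the form
\[
\alpha-b^{-2}\Big(\oint_{L^b}\alpha\Big)\chi^b,
\]
whose differential tends uniformly to $d\alpha$. By Lemma \ref{energy.lem}, $\En_\eps(L^b)\leq\En_\eps(L)+O(b^{2/3})$. Letting $b\to0$ proves \eqref{rate} for $L$.

Finally, $\En_\eps(L)\to0$ as $\eps\to0$, because $\{z=0\}$ is a null set for $|\dot L(s)||\dot L(t)|\,ds\,dt$. The last assertion of the theorem is Lemma \ref{energy.lem}(c).
\end{proof}

\section{A counterexample}

The idea is to make a loop wind $n$ times around each of three squares of size $r$. This adds length of order $nr$, but it adds a term of order $n^3r^2$ to $I_r$.

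\subsection{A single scale}

The function $\psi$ is not constant, but it is constant on $[1,\infty)$. So $\psi''(r_0)\neq0$ for some $r_0>0$. Choose disjoint translates $Q_1,Q_2,Q_3$ of a small closed square, so that the centers of $Q_1$ and $Q_2$ are at distance $r_0$ and the center of $Q_3$ is their midpoint. If the square is small enough, $\psi''(|x-y|)$ is nonzero and of constant sign for $x\in Q_1$ and $y\in Q_2$. Let $\gamma_i$ be the polygon that goes straight from $0$ to a corner of $Q_i$, runs counterclockwise around $Q_i$, and returns straight to $0$.

\begin{lemma}\label{scale.lem}
There is a constant $B\neq0$ with the following property. Let $P_1$ and $P_2$ be polygons based at $0$, and let $\varphi$ be admissible for $P=P_1P_2$ and vanish near $0$. Put
\[
A_0=\oint_{P_1}\alpha,\qquad\Theta_0=\E\{\tr\hol(P_1)\,\tr\hol(P_2)\}-N^{-2}W(P),
\]
and let $L=(r\gamma_1)^nP_1(r\gamma_2)^n(r\gamma_3)^nP_2$. If $nr\to0$ and $n^3r^2\to\infty$, then
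\[
\frac{I_r(L,\varphi)}{n^3r^2}\to\frac{A_0\Theta_0B}{2\pi}.
\]
\end{lemma}

\begin{proof}
For small $r$, $\varphi$ is admissible for $L$. The length of $L$ is bounded, so \eqref{stokes} and \eqref{Gamma} give
\[
I_r(L,\varphi)=O(1)+\frac1{4\pi}\iiint_{\T^3}A\,\kappa\,\Theta\;\psi(|z|/r)\,k\,\eta_{st}(\dot L(u))\,ds\,dt\,du .
\]
By \eqref{fanBound}, the integrand is bounded by a constant times the integrand of $\En(L)$.

Call each copy of $r\gamma_i$ a \emph{lap of type $i$}. By Lemma \ref{energy.lem}, the length measure of a lap has norm $O(r^{2/3})$. The region where at least one of $s,t,u$ belongs to $P$ therefore contributes $O((nr^{2/3})^2)=o(n^3r^2)$. Each triple of laps contributes $O(r^2)$, even with absolute values inside the integral. So we may also discard the $O(n^2)$ triples with a repeated lap.

Consider three distinct laps, of types $i,j,m$, containing $s,t,u$ respectively. On their product $\kappa$ is constant. So is $A$, because $\varphi$ vanishes near $0$: it equals $A_0$ if $i=1\neq j$, it equals $-A_0$ if $j=1\neq i$, and otherwise it is zero. In the first two cases, one of the three loops defining $\Theta$ has length $O(nr)$. The other two are $P_1$ and $P_2$ with paths of length $O(nr)$ attached. Applying (Y3) along an arbitrary sequence of such triples $(s,t,u)$ shows that $\Theta\to\Theta_0$ uniformly. We may thus replace $\Theta$ by $\Theta_0$, with total error $o(n^3r^2)$.

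It remains to integrate $\psi\,k\,\eta_{st}$ over the three laps. The signed number of crossings of a lap with $R_\lambda$ is the winding number of the lap about $p_\lambda$. By \eqref{fanCount}, the $u$-integral is therefore the fraction of the chord that lies in $rQ_m$. In the $s$- and $t$-integrals, the two passages along the tail of a lap cancel. The result is $r^2B_{ijm}$, where
\[
B_{ijm}=\iint_{\partial Q_i\times\partial Q_j}\int_0^1\psi(|z|)\,k\,1_{Q_m}(p_\lambda)\,d\lambda\,ds\,dt=B_{jim}.
\]

If $m\in\{i,j\}$, exchanging the two laps of the same type reverses $\kappa$, so these triples cancel in pairs. No chord from $Q_1$ to $Q_3$ meets $Q_2$, so $B_{132}=B_{312}=0$. There remain $n^3$ triples of each of the types $(1,2,3)$ and $(2,1,3)$, and $A\kappa=A_0$ for both. This proves the limit, with $B=B_{123}$.

To see that $B\neq0$, use the change of variables in \eqref{crofton}. A point $p\in Q_3$ and a direction $\theta$ contribute only if the corresponding line meets $Q_1$ in an interval $[x,x']$ before $p$ and meets $Q_2$ in an interval $[y,y']$ after $p$. The contribution is then
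\[
\psi(y'-x')-\psi(y'-x)-\psi(y-x')+\psi(y-x)=-\int_x^{x'}\!\!\int_y^{y'}\psi''(\zeta'-\zeta)\,d\zeta'\,d\zeta .
\]
This has a constant sign, and it is nonzero on a set of $(p,\theta)$ of positive measure.
\end{proof}

\subsection{Proof of Theorem \ref{sharp.thm}}

Let $P_1$ and $P_2$ bound two triangles that have only the vertex $0$ in common. Choose $\varphi$ supported in their interiors, with $\oint_{P_1}\alpha=1=-\oint_{P_2}\alpha$. By (Y2), the two holonomies are independent, with means $e^{-t_1/2}I$ and $e^{-t_2/2}I$, where $t_1$ and $t_2$ are the areas. Thus $A_0=1$ and
\[
\Theta_0=(1-N^{-2})\,e^{-(t_1+t_2)/2}\neq0 .
\]
Parametrize $L^0=P_1P_2$ smoothly, pausing at each corner, so that it rests at $0$ during an interval $J$ before $P_1$ and an interval $J'$ before $P_2$. Parametrize each $\gamma_i$ smoothly on $[0,1]$ in the same way.

We construct smoothly parametrized polygons $L^j$, each with two such resting intervals, and with $A_0=1$ and $\Theta_0\neq0$. Given $L^{j-1}$, let $\tau=\frac14\min(|J|,|J'|)$. For small $h$, put
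\[
n=\lfloor\tau/h\rfloor,\qquad r=2^{-j}h\,\omega(h).
\]
Insert $(r\gamma_1)^n$ in the first half of $J$ and $(r\gamma_2)^n(r\gamma_3)^n$ in the first half of $J'$, with each lap taking time $h$. This gives $L^j=L^{j-1}+\xi_j$. The second halves of $J$ and $J'$ are the new resting intervals.

We have $|\dot\xi_j|\leq C_1r/h$ and $|\ddot\xi_j|\leq C_1r/h^2$, where $C_1$ depends only on the $\gamma_i$. Since $\omega$ is concave,
\begin{equation}\label{modulus}
|\dot\xi_j(s)-\dot\xi_j(t)|\leq2C_12^{-j}\omega(h)\min(1,|s-t|/h)\leq2C_12^{-j}\omega(|s-t|).
\end{equation}

Let $h\to0$ along a sequence with $\omega(h)^2/h\to\infty$. Then $nr\to0$, while
\[
n^3r^2\sim4^{-j}\tau^3\,\omega(h)^2/h\to\infty .
\]
By (Y3) and Lemmas \ref{cont.lem} and \ref{scale.lem}, we can fix $h$ so that the new $\Theta_0$ is nonzero, the number $r_j=r$ is less than $1/j$, and
\[
|I_{r_j}(L^j,\varphi)|>j+1,\qquad|I_{r_i}(L^j,\varphi)-I_{r_i}(L^{j-1},\varphi)|<2^{-j}\quad(i<j).
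\]
By \eqref{modulus}, the loops $L^j$ converge in $C^1$ to a loop $L$ whose velocity has modulus of continuity $O(\omega)$. The function $\varphi$ is admissible for every $L^j$, and hence for $L$. By Lemma \ref{cont.lem}, $|I_{r_j}(L,\varphi)|\geq j$ for all $j$. \qed

\section{Closed surfaces}\label{surface.sec}

Let $\Sigma$ be a closed, connected, oriented surface with a smooth area form. Properties (Y1) and (Y3) still hold \cite{Levy1}, and so does \eqref{MM} \cite{DGHK}. Property (Y2) is replaced by Sengupta's formula \cite{Sen}. For a graph whose faces are disks, the density is $Z^{-1}\prod_F\rho_{|F|}(h_F)$, where the product is over all faces and $Z$ depends only on $\Sigma$ and its total area.

Given a loop $L$, choose a point $x_0$ not on $L$ and an orientation-preserving immersion of $\Sigma\setminus\{x_0\}$ in the plane. Pull back the flat metric; it need not induce the given area form. When $L(s)$ and $L(t)$ are close in $\Sigma$, the chord between them is defined, and so are $z$, $A$, and $w$. Thus $I_\eps$ makes sense for small $\eps$. Fix a closed polygonal disk $B$ around $x_0$ that misses $L$. We compute energies with a metric on $\Sigma$ that equals the flat one outside $B$. Finiteness of the energy does not depend on these choices.

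\begin{theorem}\label{surface.thm}
For every loop $L$ and smooth $1$-form $\alpha$ on $\Sigma$, the derivative $\partial_{d\alpha}W(L)$, taken as the area form varies in the direction $d\alpha$, exists. If $\oint_L\alpha=0$ and $L$ has finite energy, then $\partial_{d\alpha}W(L)=\lim_{\eps\to0}I_\eps$. In particular, this holds for all $C^{1,1/2}$ loops.
\end{theorem}

\begin{proof}
Constants may now depend on $N$, on the choices above, and on a bound for the lengths of the loops. For a polygon, $W$ depends on the area form only through the areas of the components of its complement. By Stokes' theorem and (Y3), we may therefore assume that $\alpha$ vanishes near $B$.

We use graphs that have $B$ as a face, and we regard $Z^{-1}\rho_{|B|}(h_B)$ as a factor of the function being integrated. Then $B$ plays the role of the unbounded face, and the proof of \eqref{oneSided} applies to any simple arc $\Lambda$ stopped just after it enters $B$. Each operator $T_q$ acts either on a passage of a loop through $q$ or on the smooth positive function $\rho_{|B|}$. So each of the resulting terms has bounded integral.

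For a finite family of polygons outside $B$, let $m(p)$ be the least number of passages of these polygons met by an arc from $p$ to $B$. (L\'evy \cite{Levy2} uses such a depth function in the plane.) The function $m$ vanishes on $B$, and its jump across an edge is at most the number of passages along that edge. Its total variation is thus at most the total length. The Sobolev--Poincar\'e inequality then gives $\|m\|_{L^2}\leq C$.

\smallskip\noindent\emph{Differentiability.}
Let $f$ be the trace of the holonomy of a polygon. Applying \eqref{oneSided} along a minimizing arc gives $|D_f(p)|\leq C(1+m(p))^2$. Two distinct points $p$ and $p'$ have disjoint minimizing arcs: if the second arc meets the first, let it run alongside the first from then on. Applying \eqref{oneSided} along each arc in turn bounds the mixed second derivative of $W$, with respect to the areas at $p$ and $p'$, by $C(1+m(p))^2(1+m(p'))^2$.

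Let $W_\tau$ denote the Wilson loop functional after $\tau\,d\alpha$ is added to the area form. Integrating in $p$ and $p'$, we find that for polygons and small $\tau$,
\[
|\partial_\tau W_\tau|\leq C\|d\alpha\|_\infty,\qquad|\partial_\tau^2W_\tau|\leq C\|d\alpha\|_\infty^2 .
\]
By (Y3) and the Arzel\`a--Ascoli theorem, $\tau\mapsto W_\tau(L)$ is of class $C^{1,1}$, with the same bounds, for every loop outside $B$. For the same reason, $\partial_{d\alpha}W(L)$ is continuous in $L$ and $d\alpha$ in the sense of Lemma \ref{cont.lem}.

\smallskip\noindent\emph{Moving the chord.}
Fix $r_1>0$ so that the disks of radius $10r_1$ about points of $L$ are Euclidean and miss $B$. Consider a polygon $P$ close to $L$ and a chord of length less than $r_1$. Formula \eqref{dw} holds, with the bounded density of the area form at $p_\lambda$ as an extra factor. Let $m$ now refer to the pair $P_{st},P_{ts}$.

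If the two sides of the chord at $p_\lambda$ lie in the same component of the complement of these loops, then $\Gamma(\lambda)=0$. Otherwise, take a minimizing arc from a side where $m$ is least. Since $m$ decreases at each crossing along the arc, the arc never enters the component on the other side. It can therefore be prolonged backward across the chord. The cancellation in \eqref{difference} then gives
\[
|\Gamma(\lambda)|\leq C\big(1+m(p_\lambda^{\mathrm{left}})\big).
\]

For $q\in R_\lambda$ with $r_1<|q-o|<2r_1$, the number $m(p_\lambda^{\mathrm{left}})$ is at most $m(q)$ plus the number of passages of $P$ between $p_\lambda$ and $q$. Average over $q$ and $\lambda$, and use \eqref{fanBound} and $\|m\|_{L^2}\leq C$. This gives the following substitute for \eqref{GammaBound}:
\[
\int_0^1|\Gamma(\lambda)|\,d\lambda\leq C+C\int_\T\frac{|\dot P(u)|\,du}{\diam\{P(s),P(t),P(u)\}} .
\]

\smallskip\noindent\emph{Conclusion.}
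Let $\eps'<\eps<r_1$. The form $\Omega_\eps-\Omega_{\eps'}$ vanishes for $|z|\geq\eps$, so the proof of Proposition \ref{stokes.prop} applies to it and involves only short chords. If $\oint_P\alpha=0$, we obtain
\[
|I_\eps-I_{\eps'}|\leq C\big(\|\alpha\|_\infty+\|d\alpha\|_\infty\big)\,\En_\eps(P).
\]
Suppose $P$ is generic, in the sense that its only self-intersections are transverse double points away from the corners. The argument of Section \ref{generic.sec}, with \eqref{MM} taken from \cite{DGHK}, shows that $I_{\eps'}\to\partial_{d\alpha}W(P)$ as $\eps'\to0$.

The reduction in Section \ref{reduction.sec} uses only short segments, compactly supported corrections to $\alpha$, and the continuity established above. It therefore carries the estimate over to $L$. Finally, the proof of Lemma \ref{energy.lem}(c) applies in finitely many flat charts, so $C^{1,1/2}$ loops have finite energy.
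\end{proof}

\end{document}
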